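\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Nek}{\mathsf{N}}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Rem}{\operatorname{Rem}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\la}{\lambda}

\title{Integrality of generalized Macdonald functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Generalized Macdonald functions are the eigenvectors of the Macdonald operator on a tensor product of $N$ Fock representations of the Ding-Iohara-Miki algebra. We prove, for every $N$, that their integral forms have Poincar\'e-Birkhoff-Witt coefficients which are Laurent polynomials over $\ZZ$, with leading coefficient $1$. After a monomial rescaling the coefficients are polynomial in the spectral parameters. This settles the integrality and normalization conjectures of Awata-Fujino-Ohkubo and Fukuda-Ohkubo-Shiraishi. We also prove that the level $N$ analogs of the $(q,t)$-Kostka coefficients are Laurent polynomials over $\ZZ$. As an application, generalized Macdonald functions give non-zero eigenvectors in every specialization of the Poincar\'e-Birkhoff-Witt lattice, including resonant parameters, roots of unity and positive characteristic.
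\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $q,t$ be indeterminates and let $P_\rho$ be the Macdonald symmetric function attached to a partition $\rho$. Its coefficients are rational functions of $q$ and $t$. Macdonald \cite{M} introduced a multiple $J_\rho$ of $P_\rho$, the integral form, together with the expansion
$$J_\rho[X]=\sum_\tau K_{\tau\rho}(q,t)\,s_\tau[(1-t)X].$$
A basic theorem of the subject states that $K_{\tau\rho}(q,t)\in\ZZ[q,t]$. It was proved independently in \cite{GR,GT,KN,Kn,Sa}.

The ring of symmetric functions carries a representation $\F_u$ of the Ding-Iohara-Miki algebra \cite{DI,Mi}, which depends on a spectral parameter $u$. One generator acts on it as the Macdonald operator. Awata, Feigin, Hoshino, Kanai, Shiraishi and Yanagida \cite{AFHKSY} diagonalized this generator on
$$\F_{u_1}\otimes\cdots\otimes\F_{u_N}.$$
The eigenvectors are indexed by $N$-tuples $\la$ of partitions and are called generalized Macdonald functions. They deform the basis of \cite{AFLT} and underlie the five-dimensional AGT correspondence. They are not pure tensors in general, and their coefficients have poles in the $u_i/u_j$ as well as in $q$ and $t$.

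The tensor product has a second basis $(X_\mu)$, of Poincar\'e-Birkhoff-Witt (PBW) type. It is obtained from the vacuum by the modes of the currents $X^{(1)}(z),\dots,X^{(N)}(z)$ of the deformed $W$-algebra of $\mathfrak{gl}_N$. In \cite{AFHKSY} this basis is used to define a level $N$ integral form: the eigenvector is scaled so that the coefficient of $(X^{(1)}_{-1})^{|\la|}$ is $1$. Fukuda, Ohkubo and Shiraishi \cite{FOS} instead define an integral form $K_\la$ by an explicit product of Nekrasov factors.

Two conjectures concern the coefficients of the expansion
$$K_\la=\sum_\mu\alpha_{\la\mu}X_\mu.$$
The first, the integrality conjecture, goes back to Awata-Fujino-Ohkubo \cite{AFO}. It predicts that the PBW coefficients of an integral form have no denominators, apart from monomials, and have integer coefficients. The second, stated after \cite[Definition 3.37]{FOS}, predicts that the explicit normalization is the one given by the PBW basis. For $N=1$, the first conjecture is equivalent to $K_{\tau\rho}(q,t)\in\ZZ[q^{\pm1},t^{\pm1}]$. For $N\geq2$, we are not aware of a proof of either conjecture in the literature.

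Over the field of rational functions much is known. Ohkubo \cite{O} computed the Kac determinant and deduced that $(X_\mu)$ is a basis. The factorization of the matrix elements of the vertex operator, which was the main conjecture of \cite{AFHKSY}, is proved in \cite{FOS}. Negu\c{t} \cite{N1} identified the generic Verma module with the localized $K$-theory of instanton moduli spaces, and Pieri rules are given in \cite{BCS}. The closest integral results are the integral form of the deformed $W$-algebra in \cite{N2} and, for undeformed $W$-algebras, the realization of universal Verma modules in \cite{BFN}.

\medskip

We prove both conjectures for all $N$ (Theorem \ref{main}):
$$\alpha_{\la\mu}\in\ZZ[q^{\pm1},t^{\pm1},u_1^{\pm1},\dots,u_N^{\pm1}],\qquad \alpha_{\la,((1^{|\la|}),\emptyset,\dots,\emptyset)}=1 .$$
Conventions vary in the literature, so we treat all of the following versions. The currents may be arranged in any order in $X_\mu$. The result holds for left as well as right eigenvectors. Finally, the coefficient of $(X^{(N)}_{-1})^{|\la|}$ is a signed monomial, and if this coefficient is scaled to $1$ then all coefficients lie in $\ZZ[q^{\pm1},t^{\pm1}][u_1,\dots,u_N]$.

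The proof excludes the possible denominators one prime at a time. We start with the tensor product of Schur bases. Given a prime other than $1-q$ and $1-t$, we find a corner of $\la$ for which the numerator of the Pieri coefficient is invertible at that prime. This allows an induction on $|\la|$. At the two remaining primes the spectrum stays simple, and $K_\la$ is a multiple of the spectral projection of a pure tensor. We obtain that the Schur coefficients of $K_\la$ are Laurent polynomials over $\ZZ$ (Theorem \ref{fock}). A polynomiality property of this kind was observed by Zenkevich \cite{Z} for $N=2$.

Passing to the PBW basis may a priori create poles at
$$u_j=q^at^{-b}u_i\qquad(i<j,\quad a,b\geq1).$$
But the PBW coefficients are equivariant under permutations of the $u_i$, and exchanging $u_i$ with $u_j$ moves such a divisor out of this list. So these poles do not occur.

The two substantial results which we use without proof are the integrality theorem for $N=1$ and the main theorem of \cite{FOS}.

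\medskip

Section \ref{back} fixes the notation and states the results we need. In Section \ref{sym} we derive the Pieri rules for $K_\la$ (Proposition \ref{pieri}) and two symmetries (Propositions \ref{perm} and \ref{transp}). Section \ref{intfock} proves integrality in the Schur basis (Theorem \ref{fock}). In Section \ref{intpbw} we describe the lattice spanned by the PBW basis (Proposition \ref{crit}), prove the main result (Theorem \ref{main}) and give examples. Section \ref{fd} lists some open questions.

\section{Background on generalized Macdonald functions}\label{back}

We recall here the level $N$ Fock representation and its two bases. The conventions are those of \cite{AFHKSY,FOS}, rewritten in variables in which no square root of $q/t$ appears.

\subsection{Notation}

Fix $N\geq1$ and set
$$R_0=\ZZ[q^{\pm1},t^{\pm1}],\qquad R_+=R_0[u_1,\dots,u_N],\qquad R=R_0[u_1^{\pm1},\dots,u_N^{\pm1}].$$
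These are unique factorization domains. Let $\KK$ be the fraction field of $R$, and let $\val_\pi$ be the valuation attached to a prime element $\pi$. We write $e_k(u)$ for the elementary symmetric polynomials, and
$$p=q/t,\qquad M=(1-q)(1-t^{-1}),\qquad U=u_1+\dots+u_N.$$
The involution $*$ inverts all variables, so that $M^*=M/p$. Let $E=\sum_m n_m\,m$ be an integer combination of Laurent monomials $m\neq1$. We set
$$\Eu(E)=\prod_m(1-m)^{n_m}.$$

The letters $\rho,\tau$ denote partitions. The letters $\la,\mu,\nu$ denote $N$-tuples of partitions, such as $\la=(\la^{(1)},\dots,\la^{(N)})$. The box $\square$ in row $r$ and column $c$ of $\la^{(i)}$ has weight $\chi_\square=u_iq^{c-1}t^{1-r}$. Set
$$B_\la=\sum_{\square\in\la}\chi_\square,\qquad T_\la=\prod_{\square\in\la}\chi_\square,\qquad\varepsilon_\la=U-MB_\la.$$
The $\varepsilon_\la$ are pairwise distinct. If $\Add(\la)$ and $\Rem(\la)$ are the sets of addable and removable boxes, then
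\begin{equation}\label{corners}
\varepsilon_\la=\sum_{\square\in\Add(\la)}\chi_\square-p\sum_{\square\in\Rem(\la)}\chi_\square.
\end{equation}
We write $\nu\prec\la$ if $|\nu|=|\la|$ and $\sum_{i\geq k}|\nu^{(i)}|\leq\sum_{i\geq k}|\la^{(i)}|$ for all $k$, with at least one strict inequality.

Let $P(n)$ be the number of $\la$ of size $n$, with $P(n)=0$ for $n<0$. There are $P(n-ab)$ tuples $\mu$ of size $n$ such that $\mu^{(k)}$ has at least $b$ parts equal to $a$. Hence, for any $k$,
\begin{equation}\label{ln}
\ell_n:=\sum_{|\mu|=n}\ell(\mu^{(k)})=\sum_{a,b\geq1}P(n-ab).
\end{equation}

For any box $\square=(r,c)$, let $a_\rho(\square)=\rho_r-c$ and $l_\rho(\square)=\rho'_c-r$. The Nekrasov factor is
\begin{equation}\label{nek}
\Nek_{\rho,\tau}(z)=\prod_{\square\in\rho}\bigl(1-zq^{-a_\tau(\square)-1}t^{-l_\rho(\square)}\bigr)\prod_{\square\in\tau}\bigl(1-zq^{a_\rho(\square)}t^{l_\tau(\square)+1}\bigr).
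\end{equation}
Set $b_\rho=\sum_{(r,c)\in\rho}q^{c-1}t^{1-r}$. A standard identity (see the proof of \cite[Theorem 2.11]{NY}) gives
\begin{equation}\label{nekchar}
\Nek_{\rho,\tau}(pz)=\Eu(zE_{\rho,\tau}),\qquad E_{\rho,\tau}=p\,b_\rho+b_\tau^*-Mb_\rho b_\tau^*.
\end{equation}

\begin{lem}\label{vanish}
We have $\Nek_{\rho,\tau}(p)\neq0$ if and only if $\tau\subset\rho$. We have $\Nek_{\rho,\tau}(1)\neq0$ if and only if $\rho\subset\tau$.
\end{lem}

\begin{proof}
By \eqref{nek}, $\Nek_{\rho,\tau}(p)=0$ exactly when some $(r,c)\in\tau$ satisfies $r=\tau'_c$ and $\rho_r=c-1$. Such a box is not in $\rho$. Conversely, suppose $\tau\not\subset\rho$. Take the least $c$ with $\tau'_c>\rho'_c$, and $r=\tau'_c$. Then $\rho_r=c-1$. The second statement is proved in the same way, with $\rho$ and $\tau$ exchanged.
\end{proof}

\subsection{The Fock representation and the PBW basis}

Let $\Sym$ be the ring of symmetric functions over $\ZZ$ and let
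$$\F=R\otimes\Sym^{\otimes N},\qquad\F_\KK=\KK\otimes_R\F.$$
We view $\F$ as the graded ring of symmetric functions in $N$ alphabets $Y_1,\dots,Y_N$. We use plethystic notation, with $\Omega[A]=\sum_{n\geq0}h_n[A]$ and with $\mathsf p_n$ for the power sums. For $1\leq i\leq N$ define
$$\Lambda_i(z)\,g=\Omega\bigl[z\bigl(Y_i+(1-p^{-1})(Y_1+\dots+Y_{i-1})\bigr)\bigr]\cdot g\big|_{Y_i\to Y_i-M/z}.$$
In a normal ordered product, all substitutions are performed before all multiplications. For $I=\{i_1<\dots<i_k\}$ set
$$u_I=u_{i_1}\cdots u_{i_k},\qquad\Lambda_I(z)={:}\Lambda_{i_1}(z)\Lambda_{i_2}(pz)\cdots\Lambda_{i_k}(p^{k-1}z){:}.$$

\begin{defi}[\cite{AFHKSY}]
For $1\leq k\leq N$,
$$X^{(k)}(z)=\sum_{n\in\ZZ}X_n^{(k)}z^{-n}=\sum_{|I|=k}u_I\Lambda_I(z).$$
\end{defi}

The Heisenberg generators $a^{(i)}_{-n}$ of \cite{AFHKSY,FOS} are recovered from
$$\mathsf p_n[Y_i]=(1-t^{-n})\,p^{-n(i-1)/2}a^{(i)}_{-n}.$$
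The operator $X_n^{(k)}$ preserves $\F$ and lowers the degree by $n$. Set
$$f(x)=\Omega[Mx]=\frac{(1-qx)(1-x/t)}{(1-x)(1-px)}=1+\frac{M}{1-p}\sum_{l\geq1}(1-p^l)x^l.$$
As $f(x)\equiv1$ modulo $M$, the substitution $Y_i\to Y_i-M/z$ is the identity modulo $M$. Hence the operator
$$D=(U-X_0^{(1)})/M$$
also preserves $\F$.

For a partition $\rho$ write $X^{(k)}_{-\rho}=X^{(k)}_{-\rho_1}X^{(k)}_{-\rho_2}\cdots$, with one factor for each non-zero part. Throughout the paper, $(k_1,\dots,k_N)$ is a fixed but arbitrary ordering of $1,\dots,N$.

\begin{defi}
The PBW vectors are
$$X_\mu=X^{(k_1)}_{-\mu^{(k_1)}}\cdots X^{(k_N)}_{-\mu^{(k_N)}}\cdot1\in\F.$$
The covector $\langle X_\mu|$ is obtained by reversing this word, replacing each $X^{(k)}_{-n}$ by $X^{(k)}_n$, and composing on the left with the projection $\langle0|$ onto degree $0$.
\end{defi}

For the ordering $(1,\dots,N)$, the $X_\mu$ form a basis of $\F_\KK$ by \cite{O}. In particular $\F_\KK$ is generated by $1$ under the $X^{(k)}_n$. Proposition \ref{det} will show that every ordering gives a basis.

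\subsection{Integral forms and the vertex operator}

Consider the pure tensors
$$J_\la=\prod_{i=1}^NJ_{\la^{(i)}}\bigl[Y_i/(1-t^{-1})\bigr].$$
They form a basis of $\F_\KK$. We have $J_\rho[Y/(1-t^{-1})]=\sum_\tau K_{\tau\rho}(q,t)s_\tau[-tY]$, so the integrality theorem \cite{GR,GT,KN,Kn,Sa} gives
\begin{equation}\label{mac}
J_\la\in\F.
\end{equation}

\begin{thm}[\cite{AFHKSY,AFO}]\label{exist}
For each $\la$ there is a unique vector
$$\widetilde J_\la\in J_\la+\sum_{\nu\prec\la}\KK J_\nu$$
such that $X_0^{(1)}\widetilde J_\la=\varepsilon_\la\widetilde J_\la$, or equivalently $D\widetilde J_\la=B_\la\widetilde J_\la$.
\end{thm}

\begin{defi}[{\cite[Definitions 3.36, 3.37]{FOS}}]
The integral form of the generalized Macdonald function is
\begin{equation}\label{defK}
K_\la=\theta_\la\prod_{i<j}\Nek_{\la^{(i)},\la^{(j)}}(pu_i/u_j)\cdot\widetilde J_\la.
\end{equation}
Here, with $n_i=|\la^{(i)}|$ and $n(\rho)=\sum_r(r-1)\rho_r$,
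\begin{align*}
\theta_\la=\prod_{i=1}^N&(-1)^{(N-i+1)n_i}\,u_i^{(i-N)n_i+n_1+\dots+n_i}\\
&\times q^{(i-N)(n(\la^{(i)\prime})+n_i)}\,t^{(N-i-1)(n(\la^{(i)})+n_i)}.
\end{align*}
\end{defi}

Note that $\theta_\la$ is a unit of $R$, and that $K_\la$ is homogeneous of degree $|\la|$ in $u$. In \cite{FOS} the left eigenvectors $\langle K_\la|$ of $X_0^{(1)}$ are normalized by a similar product. We will not need its expression, since $\langle K_\la|K_\mu\rangle=0$ for $\la\neq\mu$ and $\langle K_\la|K_\la\rangle$ is determined by the next theorem (see \eqref{norm}).

Let $v=(v_1,\dots,v_N)$ be a second set of spectral parameters.

\begin{thm}[{\cite[Theorem 1.2]{FOS}}]\label{fos}
There is an operator $V(x)$, from the Fock space with parameters $u$ to the completed Fock space with parameters $v$, such that $\langle0|V(x)\cdot1=1$ and
\begin{equation}\label{Vrel}
\bigl(X_n^{(k)}-xX_{n-1}^{(k)}\bigr)V(x)=V(x)\bigl(X_n^{(k)}-p^{-k}xX_{n-1}^{(k)}\bigr)
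\end{equation}
for all $k,n$. Its matrix elements are
\begin{equation}\label{Vmat}
\begin{split}
\langle K_\la(v)|V(x)|K_\mu(u)\rangle={}&\Bigl(\frac{e_N(u)\,x}{(-p)^N}\Bigr)^{|\la|}\Bigl(\frac px\Bigr)^{|\mu|}\frac{T_\mu(u)}{T_\la(v)^{N-1}}\\
&\times\prod_{i,j=1}^N\Nek_{\la^{(i)},\mu^{(j)}}(pv_i/u_j).
\end{split}
\end{equation}
\end{thm}

In \cite{FOS} the parameters are generic complex numbers. Each matrix element of \eqref{Vrel} is an identity of rational functions, so the theorem holds for indeterminates. No denominator in these identities involves both $u$ and $v$. We may therefore specialize $v=u$ or $v=u/p$.

\section{Pieri rules and symmetries}\label{sym}

The aim of this section is to show that the action of the $X^{(k)}_n$ in the basis $(K_\la)$ is compatible with permutations of the spectral parameters and with transposition. It suffices to check this on three operators, whose matrices we extract from Theorem \ref{fos}.

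\subsection{Generation of the currents}

Consider the operators
$$H_-=\sum_{j=1}^N\mathsf p_1[Y_j],\qquad H_+=\sum_{j=1}^Np^{1-j}\frac{\partial}{\partial\mathsf p_1[Y_j]},$$
and let $\delta(x)=\sum_{n\in\ZZ}x^n$. The relations below are standard for deformed $W$-algebras (see \cite{AKOS,N1,O}). We give a proof in our conventions.

\begin{prop}\label{gen}
For $n\in\ZZ$ we have
\begin{equation}\label{heis}
[H_-,X_n^{(1)}]=MX_{n-1}^{(1)},\qquad[H_+,X_n^{(1)}]=X_{n+1}^{(1)}.
\end{equation}
For $1\leq k<N$ we have
\begin{equation}\label{quad}
\begin{split}
&f(p^{k-1}w/z)X^{(1)}(z)X^{(k)}(w)-f(z/w)X^{(k)}(w)X^{(1)}(z)\\
&\qquad=\frac M{1-p}\Bigl(\delta\Bigl(\frac w{pz}\Bigr)X^{(k+1)}(w/p)-\delta\Bigl(\frac{p^kw}z\Bigr)X^{(k+1)}(w)\Bigr).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
By definition $[H_-,\Lambda_i(z)]=Mz^{-1}\Lambda_i(z)$. Since $p^{1-i}+(1-p^{-1})\sum_{j<i}p^{1-j}=1$, we also have $[H_+,\Lambda_i(z)]=z\Lambda_i(z)$. This gives \eqref{heis}.

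Next, we have
\begin{equation}\label{ope}
\Lambda_i(z)\Lambda_j(w)=\Omega[-M\kappa_{ij}w/z]\;{:}\Lambda_i(z)\Lambda_j(w){:},
\end{equation}
where $\kappa_{ij}$ equals $1-p^{-1}$, $1$ or $0$ according as $i<j$, $i=j$ or $i>j$. Let $S=\{j_1<\dots<j_k\}$, and let $m$ be the number of elements of $S$ smaller than $i$. Consider the two sums
$$\sum_s\kappa_{ij_s}p^{s-1},\qquad\sum_s\kappa_{j_si}\,p^{1-s}.$$
If $i\in S$, they equal $p^{k-1}$ and $1$, so the pair $(i,S)$ contributes $0$ to the left-hand side of \eqref{quad}. If $i\notin S$, they equal $p^{k-1}-p^{m-1}$ and $1-p^{-m}$, so the pair contributes
$$u_iu_S\bigl(f(p^{m-1}w/z)-f(p^{-m}z/w)\bigr)\;{:}\Lambda_i(z)\Lambda_S(w){:}.$$
The expansion of $f$ gives $f(y)-f(1/py)=\frac M{1-p}(\delta(y)-\delta(py))$.

Now fix $I=\{i_1<\dots<i_{k+1}\}$, and set for $0\leq m\leq k+1$
$$\Theta_m=\delta(p^{m-1}w/z)\;{:}\prod_{s\leq m}\Lambda_{i_s}(p^{s-1}w)\prod_{s>m}\Lambda_{i_s}(p^{s-2}w){:}.$$
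The pair $(i_{m+1},I\setminus\{i_{m+1}\})$ contributes $\frac M{1-p}u_I(\Theta_m-\Theta_{m+1})$. The sum over $0\leq m\leq k$ telescopes, and summing over $I$ gives \eqref{quad}.
\end{proof}

\begin{rem}\label{determ}
The operators $X^{(1)}_0$ and $X^{(1)}_{\pm1}$ determine all the others, by formulas whose coefficients lie in $\QQ(q,t)$. Indeed, $X_0^{(1)}$ has simple spectrum on $\F_\KK$, so $H_\pm$ is the only operator of degree $\mp1$ satisfying \eqref{heis} for $n=0$. Then \eqref{heis} gives all $X^{(1)}_n$. Finally, the coefficient of $z^{-m}w^{-n}$ on the right-hand side of \eqref{quad} is
$$\frac M{1-p}(p^n-p^{km})X^{(k+1)}_{m+n},$$
and for a given value of $m+n$ we may choose $n\neq km$.
\end{rem}

\subsection{Pieri rules}

Formulas of the following type are known for fixed point bases \cite{FT,SV,N1} and for generalized Macdonald functions \cite{BCS}. We need them in the exact normalization \eqref{defK}.

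\begin{prop}\label{pieri}
(i) We have
\begin{equation}\label{norm}
\langle K_\la|K_\la\rangle=\Bigl(\frac{p\,e_N(u)}{(-p)^N}\Bigr)^{|\la|}T_\la^{2-N}\prod_{i,j}\Nek_{\la^{(i)},\la^{(j)}}(pu_i/u_j).
\end{equation}
(ii) We have
$$X_{-1}^{(1)}K_\mu=\sum_{\square\in\Add(\mu)}\frac{\prod_{\blacksquare\in\Rem(\mu)}(1-p\chi_\blacksquare/\chi_\square)}{\prod_{\blacksquare\in\Add(\mu)\setminus\{\square\}}(1-\chi_\blacksquare/\chi_\square)}\,K_{\mu+\square}.$$
(iii) For all $\la,\mu$, we have $\langle K_\mu|X_1^{(1)}|K_\la\rangle=\langle K_\la|X_{-1}^{(1)}|K_\mu\rangle$.
\end{prop}

\begin{proof}
Set
$$\mathbf E_{\la,\mu}=\sum_{i,j}\frac{u_i}{u_j}E_{\la^{(i)},\mu^{(j)}}=pB_\la U^*+UB_\mu^*-MB_\la B_\mu^*.$$
If $\la=\mu+\square$ and $\chi=\chi_\square$, then
\begin{equation}\label{diff}
\mathbf E_{\la,\mu}-\mathbf E_{\la,\la}=-\varepsilon_\la/\chi,\qquad\mathbf E_{\mu,\la}-\mathbf E_{\la,\la}=-p\,(\varepsilon_\la/\chi)^*.
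\end{equation}

First take $v=u$. By Lemma \ref{vanish}, \eqref{Vmat} vanishes unless $\mu\subset\la$. So $V(x)=\sum_{d\geq0}V_dx^d$, with $V_d$ of degree $d$. The constant term of \eqref{Vrel} says that $V_0$ commutes with all $X_n^{(k)}$. As $V_0$ fixes the cyclic vector $1$, we get $V_0=\mathrm{Id}$. This proves (i).

The coefficient of $x$ in \eqref{Vrel} gives
$$[X_0^{(1)},V_1]=(1-p^{-1})X_{-1}^{(1)}.$$
So only the $K_\la$ with $\la=\mu+\square$ occur in $X_{-1}^{(1)}K_\mu$. By \eqref{nekchar}, \eqref{Vmat} and \eqref{diff}, the coefficient of such a $K_\la$ is
\begin{equation}\label{c}
\frac{\varepsilon_\la-\varepsilon_\mu}{1-p^{-1}}\cdot\frac{\langle K_\la|V_1|K_\mu\rangle}{\langle K_\la|V_0|K_\la\rangle}=\frac{-M\chi}{1-p^{-1}}\cdot\frac{\Eu(-\varepsilon_\la/\chi)}{p\chi}=\frac M{1-p}\Eu(-\varepsilon_\la/\chi).
\end{equation}
We have $-\varepsilon_\la/\chi=(1-\varepsilon_\mu/\chi)+(p-q-t^{-1})$. So \eqref{c} equals $\Eu(1-\varepsilon_\mu/\chi)$, and (ii) follows from \eqref{corners}.

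Now take $v=u/p$. The operator $X^{(k)}_n$ with parameters $v$ is $p^{-k}$ times the one with parameters $u$. By \eqref{norm}, $\langle K_\nu|$ is homogeneous of degree $|\nu|$ in $u$, so $\langle K_\nu(u)|=p^{|\nu|}\langle K_\nu(v)|$. By Lemma \ref{vanish}, $\langle K_\mu|V(x)|K_\la\rangle$ vanishes unless $\mu\subset\la$. So $V(x)=\sum_{d\geq0}V'_dx^{-d}$, with $V'_d$ of degree $-d$. As above, the coefficients of $x^1$ and $x^0$ in \eqref{Vrel} give
$$V'_0=\mathrm{Id},\qquad[X_0^{(1)},V'_1]=(1-p)X_1^{(1)}.$$
Hence both sides of (iii) vanish unless $\la=\mu+\square$. In that case \eqref{Vmat} and \eqref{diff} give
\begin{equation}\label{cprime}
\frac{\langle K_\mu|X_1^{(1)}|K_\la\rangle}{\langle K_\la|K_\la\rangle}=\frac{M\chi}{1-p}\cdot\frac{(-1)^N\chi^{N-1}}{e_N(u)}\,\Eu\bigl(-(\varepsilon_\la/\chi)^*\bigr).
\end{equation}
Write $\varepsilon_\la/\chi=\sum_mn_m\,m$. From $\varepsilon_\la=U-MB_\la$ we get $\sum_m n_m=N$ and $\prod_m m^{n_m}=e_N(u)\chi^{-N}$. Therefore
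$$\Eu\bigl(-(\varepsilon_\la/\chi)^*\bigr)=(-1)^Ne_N(u)\chi^{-N}\Eu(-\varepsilon_\la/\chi).$$
So \eqref{cprime} equals \eqref{c}, which is (iii).
\end{proof}

\subsection{Permutations and transposition}

A permutation $\sigma\in S_N$ acts on $\KK$ by $u_i\mapsto u_{\sigma(i)}$. It acts on tuples of partitions by $(\sigma\la)^{(\sigma(i))}=\la^{(i)}$. Define a semilinear bijection of $\F_\KK$ by
$$\widehat\sigma\Bigl(\sum_\la c_\la K_\la\Bigr)=\sum_\la\sigma(c_\la)K_{\sigma\la}.$$
The next statement says that the normalized $R$-matrices permute the integral forms, as proposed in \cite{AKM}.

\begin{prop}\label{perm}
The map $\widehat\sigma$ commutes with all $X_n^{(k)}$. In particular $\widehat\sigma(X_\mu)=X_\mu$.
\end{prop}

\begin{proof}
The eigenvalues $\varepsilon_\la$, the norms \eqref{norm} and the coefficients in Proposition \ref{pieri}(ii) are all equivariant under $\sigma$. So $\widehat\sigma$ commutes with $X_0^{(1)}$ and $X_{-1}^{(1)}$. By Proposition \ref{pieri}(iii) it also commutes with $X_1^{(1)}$. We conclude by Remark \ref{determ}.
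\end{proof}

Let $(\;,\;)$ be the non-degenerate symmetric bilinear form on $\F_\KK$ given by $(K_\la,K_\mu)=\langle K_\la|K_\mu\rangle$. We denote by $A^\dagger$ the adjoint of a homogeneous operator $A$.

\begin{prop}\label{transp}
We have $(X_{-n}^{(k)})^\dagger=p^{(k-1)n}X_n^{(k)}$ for all $k,n$.
\end{prop}

\begin{proof}
The claim reads $X^{(k)}(w)^\dagger=X^{(k)}(p^{1-k}/w)$. It holds for the modes $X^{(1)}_0$ and $X^{(1)}_{\pm1}$ by Proposition \ref{pieri}(iii). Taking adjoints in \eqref{heis} for $n=0$, and using the uniqueness in Remark \ref{determ}, we get $H_-^\dagger=-MH_+$. Then \eqref{heis} gives the claim for $k=1$.

Suppose the claim holds for $k$. The adjoint of the left-hand side of \eqref{quad} is then the opposite of that left-hand side evaluated at $(1/z,\,p^{1-k}/w)$. By \eqref{quad} this equals
$$\frac M{1-p}\Bigl(\delta\Bigl(\frac w{pz}\Bigr)X^{(k+1)}(p^{1-k}/w)-\delta\Bigl(\frac{p^kw}z\Bigr)X^{(k+1)}(p^{-k}/w)\Bigr).$$
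Comparing with the adjoint of the right-hand side of \eqref{quad} gives the claim for $k+1$.
\end{proof}

\section{Integrality in the Fock space}\label{intfock}

We now prove that $K_\la$ belongs to $\F$. We use two constructions of $K_\la$, which have different denominators. One is the Pieri rule and the other is a spectral projection.

\subsection{Spectral projections}

Set
$$\Pi_\la=\prod_{\nu\prec\la}\frac{D-B_\nu}{B_\la-B_\nu}.$$

\begin{lem}\label{proj}
We have $\widetilde J_\la=\Pi_\la J_\la$.
\end{lem}

\begin{proof}
Inverting the unitriangular matrix of Theorem \ref{exist} gives $J_\la\in\widetilde J_\la+\sum_{\nu\prec\la}\KK\widetilde J_\nu$. The operator $\Pi_\la$ fixes $\widetilde J_\la$ and kills the other terms.
\end{proof}

\begin{rem}
The map $J_\la\mapsto\widetilde J_\la$ sends a pure tensor of eigenvectors to its projection on the corresponding eigenspace. This is the construction of algebraic stable maps given by Hernandez \cite{H} for quantum affine algebras.
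\end{rem}

\subsection{Choice of a corner}

\begin{lem}\label{corner}
Let $\pi$ be a prime element of $R$ which does not divide $M$, and let $|\la|>0$. Then there is $\square\in\Rem(\la)$ such that
$$\chi_\square\not\equiv p\chi_\blacksquare\pmod\pi\qquad\text{for all }\blacksquare\in\Rem(\la-\square).$$
\end{lem}

\begin{proof}
A removable box of $\la-\square$ is a removable box of $\la$ other than $\square$, or the left neighbor of $\square$, or its upper neighbor. For these two neighbors, $1-p\chi_\blacksquare/\chi_\square$ equals $1-t^{-1}$ and $1-q$ respectively. Neither is divisible by $\pi$.

Suppose the lemma fails. Then for each $\square\in\Rem(\la)$ there is $\blacksquare\in\Rem(\la)\setminus\{\square\}$ with $\chi_\square\equiv p\chi_\blacksquare$. Iterating, we find a cycle, so $\pi$ divides $p^s-1$ for some $s>0$. Hence $\pi$ is, up to a unit, a cyclotomic polynomial in $p$, and
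$$R/\pi R=\ZZ[\zeta][t^{\pm1},u_1^{\pm1},\dots,u_N^{\pm1}]$$
for a root of unity $\zeta$. In this ring the box $(r,c)$ of $\la^{(i)}$ has weight $\zeta^{c-1}t^{c-r}u_i$. So $\chi_\square\equiv p\chi_\blacksquare$ forces the two boxes to lie on the same diagonal of the same partition. This is impossible for two distinct removable boxes.
\end{proof}

\subsection{Generalized Kostka coefficients}

\begin{thm}\label{fock}
For every $\la$ we have $K_\la\in\F$. In other words, the coefficients of $K_\la$ in the basis $s_{\mu^{(1)}}[Y_1]\cdots s_{\mu^{(N)}}[Y_N]$ lie in $\ZZ[q^{\pm1},t^{\pm1},u_1^{\pm1},\dots,u_N^{\pm1}]$.
\end{thm}

\begin{proof}
As $R$ is factorial and $\F$ is free, it suffices to show that $K_\la$ lies in the localization $\F_{(\pi)}$ for each prime element $\pi$ of $R$. Recall that $D$ and $X_{-1}^{(1)}$ preserve $\F_{(\pi)}$.

Suppose first that $\pi$ does not divide $M$. We use induction on $|\la|$, starting from $K_\emptyset=1$. Choose $\square$ as in Lemma \ref{corner} and let $\mu=\la-\square$. Proposition \ref{pieri}(ii) gives
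\begin{multline*}
\Bigl(\prod_{\blacksquare\in\Add(\mu)\setminus\{\square\}}(D-B_\mu-\chi_\blacksquare)\Bigr)X_{-1}^{(1)}K_\mu\\
=\chi_\square^{|\Add(\mu)|-1}\prod_{\blacksquare\in\Rem(\mu)}\Bigl(1-\frac{p\chi_\blacksquare}{\chi_\square}\Bigr)\cdot K_\la.
\end{multline*}
The left-hand side lies in $\F_{(\pi)}$ by induction. The scalar on the right is a unit of $R_{(\pi)}$ by the choice of $\square$. So $K_\la\in\F_{(\pi)}$.

Suppose now that $\pi$ is $1-q$ or $1-t$. We have
$$B_\nu|_{q=1}=\sum_{i,r}\nu_r^{(i)}u_it^{1-r},\qquad B_\nu|_{t=1}=\sum_{i,c}\nu_c^{(i)\prime}u_iq^{c-1},$$
and each of these expressions determines $\nu$. So the denominators of $\Pi_\la$ are units of $R_{(\pi)}$. By \eqref{mac} and Lemma \ref{proj}, we get $\widetilde J_\la\in\F_{(\pi)}$. By \eqref{defK}, $K_\la\in R\widetilde J_\la$.
\end{proof}

\section{Integrality in the PBW basis}\label{intpbw}

The PBW vectors span a sublattice of $\F$ which is proper when $N\geq2$. In this section we determine this sublattice and show that it contains the $K_\la$.

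\subsection{A counting identity}

For $i<j$, set
$$G_n=\sum_{|\la|=n}E_{\la^{(i)},\la^{(j)}}=\sum_{a,b\in\ZZ}g_n(a,b)\,q^at^{-b}.$$
This does not depend on the pair $i<j$.

\begin{lem}\label{count}
For $a,b\geq1$ we have $g_n(a,b)-g_n(-a,-b)=P(n-ab)$.
\end{lem}

\begin{proof}
We have $E_{\rho,\tau}^*=p^{-1}E_{\tau,\rho}$, and so $G_n-G_n^*=(1-p^{-1})G_n$. Set $\epsilon_\rho=1-Mb_\rho$. By \eqref{nekchar},
\begin{equation}\label{ee}
(1-p^{-1})E_{\rho,\tau}=\frac{1-p}M(\epsilon_\rho\epsilon_\tau^*-1).
\end{equation}

We recall the average of $\epsilon_\rho$ (see also \cite{CW}). Write $(y)_m=\prod_{s=0}^{m-1}(1-yx^s)$. As a power series in $t^{-1}$, we have $\epsilon_\rho=(1-t^{-1})\sum_{m\geq0}q^{\rho_{m+1}}t^{-m}$. Here $\rho_{m+1}$ is the number of columns of length greater than $m$. So the $q$-binomial theorem gives
$$\sum_\rho x^{|\rho|}\epsilon_\rho=\frac{1-t^{-1}}{(qx)_\infty}\sum_{m\geq0}\frac{(qx)_m}{(x)_m}t^{-m}=\frac{(px)_\infty}{(qx)_\infty(x/t)_\infty}.$$
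With \eqref{ee} we obtain
$$\sum_nx^n(G_n-G_n^*)=\frac1{(x)_\infty^N}\cdot\frac{1-p}M\left(\frac{(x)_\infty^2(px)_\infty(x/p)_\infty}{(qx)_\infty(x/q)_\infty(tx)_\infty(x/t)_\infty}-1\right).$$
Kronecker's identity \cite[Chapter VIII]{W} states that
\begin{multline*}
\frac{1-yz}{(1-y)(1-z)}\left(\frac{(x)_\infty^2(yzx)_\infty(x/yz)_\infty}{(yx)_\infty(x/y)_\infty(zx)_\infty(x/z)_\infty}-1\right)\\
=\sum_{a,b\geq1}(y^az^b-y^{-a}z^{-b})x^{ab}.
\end{multline*}
Take $y=q$ and $z=t^{-1}$. As $(x)_\infty^{-N}=\sum_nP(n)x^n$, the lemma follows.
\end{proof}

\subsection{The determinant of the PBW basis}

Set $Z_k=p^{k-1}(Y_1+\dots+Y_k)$ and $h_\mu=\prod_kh_{\mu^{(k)}}[Z_k]$. The substitution $Y\mapsto Z$ is invertible over $R_0$, so the $h_\mu$ form a basis of $R_0\otimes\Sym^{\otimes N}$. Let $\Delta_n\in R_+$ be the determinant of the family $(X_\mu)_{|\mu|=n}$ in the basis $(h_\mu)_{|\mu|=n}$.

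For $i<j$ and $a,b\in\ZZ$, set
$$\pi_{ij}^{a,b}=u_i-q^{-a}t^bu_j.$$
These are pairwise non-associate primes of $R$. The transposition $(i\,j)$ sends $\pi_{ij}^{a,b}$ to $\pi_{ij}^{-a,-b}$, up to a unit.

For the ordering $(1,\dots,N)$, the formula below accounts for one half of the $u$-dependent part of the Kac determinant of \cite{O}. The first step of the proof follows the leading term computation of that paper.

\begin{prop}\label{det}
For every ordering $(k_1,\dots,k_N)$,
$$\Delta_n=\prod_{a,b\geq1}\Bigl(e_N(u)\prod_{i<j}\pi_{ij}^{a,b}\Bigr)^{P(n-ab)}.$$
\end{prop}

\begin{proof}
\emph{Step 1: the leading coefficient.} Order the monomials in $u$ lexicographically, with $u_1>\dots>u_N$. The leading term of $X^{(k)}(z)$ is $u_1\cdots u_k\Lambda_{\{1,\dots,k\}}(z)$. The multiplication part of $\Lambda_{\{1,\dots,k\}}(z)$ is $\Omega[zZ_k]$.

Write $X_\mu=X^{(j_1)}_{-n_1}\cdots X^{(j_r)}_{-n_r}\cdot1$. By \eqref{ope}, the coefficient of the largest possible monomial in $X_\mu$ is the coefficient of $z_1^{n_1}\cdots z_r^{n_r}$ in a product
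$$\prod_{s<s'}c_{ss'}(z_{s'}/z_s)\prod_s\Omega[z_sZ_{j_s}],\qquad c_{ss'}(x)\in1+xR_0[[x]].$$
This coefficient is $h_\mu$ plus a combination of products $\prod_sh_{m_s}[Z_{j_s}]$. In each of these, $(m_s)\neq(n_s)$, and every partial sum of $(m_s)$ is at least the corresponding partial sum of $(n_s)$.

Such a product is some $h_\nu$. The sequence $(|\nu^{(k_1)}|,\dots,|\nu^{(k_N)}|)$ is lexicographically at least the corresponding sequence for $\mu$. If the two are equal, then each $\nu^{(k)}$ dominates $\mu^{(k)}$, strictly for some $k$. So the matrix of leading coefficients is unitriangular. Thus $\Delta_n$ has leading coefficient $1$, and in particular $(X_\mu)$ is a basis of $\F_\KK$.

\emph{Step 2: the linear factors.} Let $d_n\in\KK^\times$ be the determinant of $(K_\la)_{|\la|=n}$ in the basis $(X_\mu)$. By Proposition \ref{perm}, $\sigma(d_n)=\pm d_n$ for all $\sigma\in S_N$. So $d_n$ has the same valuation at $\pi_{ij}^{a,b}$ and at $\pi_{ij}^{-a,-b}$.

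On the other hand, \eqref{defK} and Theorem \ref{exist} give
$$d_n\Delta_n=c\prod_{|\la|=n}\theta_\la\prod_{i<j}\Nek_{\la^{(i)},\la^{(j)}}(pu_i/u_j),$$
where $c\in\QQ(q,t)^\times$ is the determinant of $(J_\la)$ in the basis $(h_\mu)$. By \eqref{nekchar}, the right-hand side has valuation $g_n(a,b)$ at $\pi_{ij}^{a,b}$. So for $a,b\geq1$, Lemma \ref{count} gives
$$\val_{\pi_{ij}^{a,b}}(\Delta_n)=\val_{\pi_{ij}^{-a,-b}}(\Delta_n)+P(n-ab)\geq P(n-ab).$$

\emph{Step 3: degrees.} The current $X^{(N)}(z)$ is divisible by $e_N(u)$. By \eqref{ln}, $e_N(u)^{\ell_n}$ therefore divides $\Delta_n$. With Step 2, the product in the statement divides $\Delta_n$ in $R_+$. This product has degree $(N+\binom N2)\ell_n$ in $u$. As $X^{(k)}(z)$ is homogeneous of degree $k$ in $u$, the determinant $\Delta_n$ is homogeneous of degree $(1+\dots+N)\ell_n$. The two degrees agree, and both leading coefficients are $1$.
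\end{proof}

\subsection{The PBW lattices}

Set
$$\LL=\bigoplus_\mu RX_\mu,\qquad\LL_+=\bigoplus_\mu R_+X_\mu.$$
To describe $\LL_+$ we need one more lattice. Let $\mathcal O$ be the localization of $\QQ(q,t)[u_1,\dots,u_N]$ at the prime $u_N$. Let $\F'\subset\F_\KK$ be the $\mathcal O$-module with basis
$$u_N^{\ell(\mu^{(N)})}\,h_{\mu^{(1)}}[Y_1]\cdots h_{\mu^{(N)}}[Y_N].$$

\begin{lem}\label{zero}
The module $\F'$ is stable under all $X_n^{(k)}$ and under $D$. The $X_\mu$ form an $\mathcal O$-basis of $\F'$.
\end{lem}

\begin{proof}
If $N\notin I$, then $\Lambda_I(z)$ does not involve $Y_N$. If $N\in I$, then $u_N$ divides $u_I$, and $\Lambda_I(z)$ raises the number of factors $h_m[Y_N]$ with $m>0$ by at most one. Indeed, the substitution replaces each $h_m[Y_N]$ by a combination of the $h_{m'}[Y_N]$, and the multiplication part contributes one new factor. So $\F'$ is stable.

As $1\in\F'$, all $X_\mu$ lie in $\F'$. In degree $n$, the determinant of the given basis of $\F'$ in the basis $(h_\mu)$ has valuation $\ell_n$ at $u_N$. So does $\Delta_n$, by Proposition \ref{det}. Hence the $X_\mu$ form a basis of $\F'$.
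\end{proof}

Recovering a $W$-algebra from its free field realizations in the various chambers is a method used in \cite{MO,BFN}. Here it takes the following form.

\begin{prop}\label{crit}
Let $y\in\F_\KK$.

(i) We have $y\in\LL$ if and only if $\widehat\sigma(y)\in\F$ for all $\sigma\in S_N$.

(ii) We have $y\in\LL_+$ if and only if $\widehat\sigma(y)\in\F\cap\F'$ for all $\sigma\in S_N$.

In particular, $\LL$ and $\LL_+$ do not depend on the ordering $(k_1,\dots,k_N)$, and they are stable under all $X_n^{(k)}$ and under $D$.
\end{prop}

\begin{proof}
Write $y=\sum_\mu c_\mu X_\mu$. By Proposition \ref{perm}, $\widehat\sigma(y)=\sum_\mu\sigma(c_\mu)X_\mu$. As $X_\mu\in\F\cap\F'$, the conditions are necessary.

Suppose $\widehat\sigma(y)\in\F$ for all $\sigma$. By Cramer's rule and Proposition \ref{det}, the only primes of $R$ at which some $\sigma(c_\mu)$ can have a pole are the $\pi_{ij}^{a,b}$ with $a,b\geq1$. For such a prime take $\sigma=(i\,j)$. Then
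$$\val_{\pi_{ij}^{a,b}}(c_\mu)=\val_{\pi_{ij}^{-a,-b}}(\sigma(c_\mu))\geq0.$$
So $c_\mu\in R$, which proves (i).

If moreover $\widehat\sigma(y)\in\F'$ for all $\sigma$, then no $\sigma(c_\mu)$ has a pole at $u_N$, by Lemma \ref{zero}. So $c_\mu$ has no pole at any $u_i$. This proves (ii).

The last assertion holds because $\F$, $\F'$ and $\widehat\sigma$ do not depend on the ordering, and the operators preserve $\F$ and $\F'$ and commute with $\widehat\sigma$.
\end{proof}

\subsection{The main theorem}

Define $\alpha_{\la\mu}\in\KK$ by $K_\la=\sum_\mu\alpha_{\la\mu}X_\mu$, and set
$$K'_\la=\bigl((-p)^{|\la|}T_\la\bigr)^{N-1}K_\la.$$

\begin{thm}\label{main}
Let $N\geq1$, fix any ordering of the currents, and let $|\la|=n$.

(i) For all $\mu$, we have $\alpha_{\la\mu}\in\ZZ[q^{\pm1},t^{\pm1},u_1^{\pm1},\dots,u_N^{\pm1}]$.

(ii) For indeterminates $c_1,\dots,c_N$, we have
$$\sum_{m_1+\dots+m_N=n}\alpha_{\la,((1^{m_1}),\dots,(1^{m_N}))}\,c_1^{m_1}\cdots c_N^{m_N}=\prod_{\square\in\la}\sum_{k=1}^Nc_k(-p\chi_\square)^{1-k}.$$
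In particular, $(X_{-1}^{(1)})^n\cdot1$ has coefficient $1$ in $K_\la$, and $(X_{-1}^{(N)})^n\cdot1$ has coefficient $1$ in $K'_\la$.

(iii) The coefficients of $K'_\la$ in the basis $(X_\mu)$ lie in $\ZZ[q^{\pm1},t^{\pm1}][u_1,\dots,u_N]$.

(iv) The left eigenvectors have the same coefficients up to powers of $p$:
$$\langle K_\la|=\sum_\mu p^{\sum_k(k-1)|\mu^{(k)}|}\,\alpha_{\la\mu}\langle X_\mu|.$$
\end{thm}

\begin{proof}
(i) By Theorem \ref{fock}, $\widehat\sigma(K_\la)=K_{\sigma\la}\in\F$ for all $\sigma$. Apply Proposition \ref{crit}(i).

(ii) Consider the covector $\xi=\langle0|V(x)$. On the Fock space with parameters $v$, we have $\langle0|X_0^{(k)}=e_k(v)\langle0|$, and $\langle0|X_{-m}^{(k)}=0$ for $m>0$. So the relations \eqref{Vrel} with non-positive index give
\begin{equation}\label{xi}
\xi X_{-m}^{(k)}=(p^k/x)^m\,\xi\bigl(X_0^{(k)}-e_k(v)\bigr)\qquad(m\geq1).
\end{equation}
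By \eqref{Vmat} and \eqref{nekchar}, for every $\nu$,
$$\xi(K_\nu)=\prod_{\square\in\nu}\Bigl(\frac{p\chi_\square}x\prod_{i=1}^N(1-v_i/\chi_\square)\Bigr).$$
This is a polynomial in $x^{-1}$ and in the algebraically independent elements $e_k(v)$. We substitute $e_k(v)=-xp^{-k}c_k$ and get
$$\xi(K_\nu)=\prod_{\square\in\nu}\Bigl(\frac{p\chi_\square}x+\sum_{k=1}^Nc_k(-p\chi_\square)^{1-k}\Bigr).$$
Let $\xi_0$ be the value of $\xi$ at $x^{-1}=0$. By \eqref{xi}, we have $\xi_0X_{-1}^{(k)}=c_k\xi_0$, and $\xi_0X_{-m}^{(k)}=0$ for $m\geq2$. So $\xi_0(X_\mu)=c_1^{m_1}\cdots c_N^{m_N}$ if $\mu=((1^{m_1}),\dots,(1^{m_N}))$, and $\xi_0(X_\mu)=0$ for all other $\mu$. Applying $\xi_0$ to $K_\la$ gives the formula.

(iii) We have $\widehat\sigma(K'_\la)=K'_{\sigma\la}$. By Theorem \ref{fock} and Proposition \ref{crit}(ii), it suffices to show that $K'_\la\in\F'$ for all $\la$.

Let $m=|\la^{(N)}|$. A partition of $m$ has at most $m$ parts, so $u_N^mJ_\la\in\F'$. If $\nu\prec\la$, then $\nu$ and $\la$ differ in one of their first $N-1$ components, so $B_\la-B_\nu$ is a unit of $\mathcal O$. Hence $\Pi_\la$ preserves $\F'$, and Lemma \ref{proj} gives $u_N^m\widetilde J_\la\in\F'$.

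It remains to compute the valuation at $u_N$ of the scalar $K'_\la/\widetilde J_\la$. The factor $\theta_\la$ contributes $n$, and $T_\la^{N-1}$ contributes $(N-1)m$. By \eqref{nek}, the Nekrasov factors in \eqref{defK} contribute
$$-\sum_{i<N}(|\la^{(i)}|+m)=-(n-m)-(N-1)m.$$
The total is $m$, so $K'_\la\in\F'$.

(iv) By Proposition \ref{transp}, the covector $(X_\mu,\cdot\,)$ equals $p^{\sum_k(k-1)|\mu^{(k)}|}\langle X_\mu|$. By definition, $(K_\la,\cdot\,)=\langle K_\la|$.
\end{proof}

\begin{rem}
As one coefficient equals $1$, we have $\LL\cap\KK K_\la=RK_\la$ and $\LL_+\cap\KK K_\la=R_+K'_\la$. So no non-invertible factor can be removed from either normalization.
\end{rem}

\begin{cor}\label{special}
Let $\Bbbk$ be any field. Specialize $q,t$ to arbitrary elements of $\Bbbk^\times$ and the $u_i$ to arbitrary elements of $\Bbbk$. Then the $X_n^{(k)}$ and $D$ act on $\Bbbk\otimes_{R_+}\LL_+$. For every $\la$, the image of $K'_\la$ in this space is a non-zero eigenvector of $D$ and of $X_0^{(1)}$.
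\end{cor}

\begin{proof}
The operators act by Proposition \ref{crit}. The image is defined by Theorem \ref{main}(iii), and it is non-zero by Theorem \ref{main}(ii).
\end{proof}

\subsection{Examples}

We use the ordering $(1,\dots,N)$ and omit the vacuum vector.

\begin{ex}
Let $N=1$. Then $(X^{(1)}_{-1})^2=u_1^2(h_1^2-Mh_2)$ and $X^{(1)}_{-2}=u_1h_2$. We have
$$K_{(2)}=(X^{(1)}_{-1})^2-t^{-1}(1-q)u_1X^{(1)}_{-2},\qquad K_{(1,1)}=(X^{(1)}_{-1})^2-q(1-t^{-1})u_1X^{(1)}_{-2}.$$
\end{ex}

\begin{ex}
Let $\la$ consist of one box, in the $i$-th component. Theorem \ref{main}(ii) gives
$$K_\la=\sum_{k=1}^N(-pu_i)^{1-k}X_{-1}^{(k)}.$$
So for $N\geq2$, negative powers of the $u_i$ do occur in Theorem \ref{main}(i). For $N=2$ we get
$$K_{((1),\emptyset)}=X_{-1}^{(1)}-\frac1{pu_1}X_{-1}^{(2)}=(u_1-u_2/p)\,h_1[Y_1].$$
At $u_2=pu_1$ this vector vanishes in the specialization of $\F$, but not in the specialization of $\LL$. So Corollary \ref{special} would be false for the Fock lattice.
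\end{ex}

\begin{ex}
Let $N=2$ and $\la=((1),(1))$. Then
$$K_\la=(X_{-1}^{(1)})^2-\frac{u_1+u_2}{pu_1u_2}X_{-1}^{(1)}X_{-1}^{(2)}+\frac1{p^2u_1u_2}(X_{-1}^{(2)})^2+\frac MpX_{-2}^{(2)}.$$
The first three coefficients are given by Theorem \ref{main}(ii). The coefficients of $X_{-2}^{(1)}$ and $X_{-2}^{(2)}$ are determined by their symmetry in $u_1,u_2$ and by the vanishing of $K_\la$ at $Y_1=0$. Expanding the right-hand side, one finds that $h_1[Y_1]h_1[Y_2]$ has coefficient $-(u_1-tu_2)(u_1-u_2/q)$, in agreement with \eqref{defK}.
\end{ex}

\section{Further directions}\label{fd}

We end with three questions which our arguments leave open.

\medskip

\noindent\textbf{Positivity.} For $N=1$, the $(q,t)$-Kostka polynomials have non-negative coefficients by Haiman's theorem \cite{Ha}. For $N\geq2$, the examples above show that signs occur in both the Schur and the PBW expansions. However, the coefficients in Theorem \ref{main}(ii) are, up to a sign, sums of monomials. It would be interesting to find an explicit basis of $\LL$ in which all $K_\la$ have non-negative coefficients.

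\medskip

\noindent\textbf{Combinatorial formulas.} The corner in Lemma \ref{corner} depends on the prime. So our proof does not produce a single formula for $\alpha_{\la\mu}$ which is visibly free of denominators. One may look for such a formula as a sum over fillings of $\la$.

\medskip

\noindent\textbf{Other tensor products.} The Ding-Iohara-Miki algebra has three families of Fock representations, permuted by the symmetry in $(q,t^{-1},p^{-1})$. We have treated tensor products within one family. For mixed tensor products, one first needs a replacement for the finite set of currents $X^{(1)}(z),\dots,X^{(N)}(z)$.

\end{document}
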